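\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
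\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{\textbf{Cosets with few characteristic polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}
\begin{abstract}
Avni and Gelander proved that a linear group $H\leq\GL_d(k)$ is virtually solvable if the characteristic polynomial is constant on some coset $xH$. We show, over every field, that the set of characteristic polynomials on $xH$ has dimension at least the number of nonzero higher Dynkin indices of the Zariski closure of $H$. Their theorem corresponds to the quadratic index. Over an algebraically closed field the bound is optimal for every $H$: it is attained after repeating the representation and adding one-dimensional summands. Over any field we obtain a converse to the Avni--Gelander theorem: after such a stabilization, every virtually solvable subgroup of $\SL_d(k)$ has a coset inside one conjugacy class. In characteristic zero, a simple quotient of rank $r$ forces dimension greater than $r/2-\log_2d$. On the other hand, every linear group has a faithful representation with a coset whose characteristic polynomials lie on a curve. The constructions rest on a theorem realizing classes in $K_1$ by positive words with constants.
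\end{abstract}

\section{Introduction and main theorem}

Let $k$ be a field with algebraic closure $\overline k$. Given any subgroup $H\leq\GL_d(k)$, we denote by $\overline H$ its reduced Zariski closure in $\GL_d(\overline k)$ and put $G=\overline H^{\,\circ}$. Block diagonal sums of matrices are written $A\oplus B$ and $A^{\oplus N}$. For a set $\Sigma$ of $d\times d$ matrices, put
\[
\delta(\Sigma)=\dim\overline{\{\chi_A:A\in\Sigma\}},\qquad \chi_A(z)=\det(zI-A),
\]
where the Zariski closure is taken in the space of monic polynomials of degree $d$ over $\overline k$.

Avni and Gelander \cite[Theorem~1.1 and Corollary~1.3]{AG} proved that $\delta(xH)=0$ forces $G$ to be solvable, which settled Conjecture~9.3 of \cite{Gelander}. This leaves open how small $\delta(xH)$ can be for a given $H$, and which virtually solvable groups attain the value $0$. We answer both questions up to stabilization of the representation.

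Let $T$ be a maximal torus of $G$, let $\cW$ be the Weyl group, and let $\lambda_1,\ldots,\lambda_d\in X^*(T)$ be the weights of $\overline k^{\,d}$. In every characteristic we form the graded $\Q$-algebra
\[
\cI=\Sym\bigl(X^*(T)\otimes\Q\bigr)^{\cW},
\qquad\text{with elements}\quad p_i=\lambda_1^i+\cdots+\lambda_d^i .
\]
Let $\cI_+$ be its ideal of invariants without constant term. Elements of $\cI_+^2$ are called \emph{decomposable}. Set
\[
D(H)=\{i\geq1:p_i\notin\cI_+^2\},\qquad e(H)=\#D(H).
\]
The class of $p_i$ in $\cI_+/\cI_+^2$ is the $i$th \emph{higher Dynkin index} of the representation; compare \cite{OP}. Thus $e(H)$ counts the nonzero indices. One has $1\in D(H)$ exactly when $\det(H)$ is infinite, and $2\in D(H)$ exactly when $G$ is not solvable (Lemma~\ref{lem:degrees}).

A \emph{stabilization} of $H$ is a representation of the form
\begin{equation}\label{eq:stabilization}
\rho(h)=h^{\oplus N}\oplus I_M\oplus\det(h)I_L,\qquad N\geq1,\quad M,L\geq0,
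\end{equation}
where we require $L=0$ if $\det(H)$ is finite. Stabilization does not change $D(H)$.

\begin{theorem}[The optimal dimension bound]\label{thm:main}
Let $k$ be any field and let $H\leq\GL_d(k)$.
\begin{enumerate}
\item For every $x\in\GL_d(k)$,
\[
\delta(xH)\geq e(H).
\]
\item If $k$ is algebraically closed, there are a stabilization $\rho$ of $H$ and an invertible matrix $x$ over $k$ such that
\[
\delta(x\rho(H))=e(H).
\]
\end{enumerate}
Over an algebraically closed field, $e(H)$ is therefore the minimum of $\delta$ over all cosets of all stabilizations of $H$.
\end{theorem}

Part~(1) contains the theorem of Avni and Gelander, since $e(H)=0$ implies $2\notin D(H)$. When $e(H)=0$, part~(2) holds in a stronger form and over every field.

\begin{theorem}[Converse to the coset theorem]\label{thm:converse}
For any field $k$ and any $H\leq\GL_d(k)$, the following are equivalent.
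\begin{enumerate}
\item $H$ is virtually solvable and $\det(H)$ is finite.
\item There are $N\geq1$, $M\geq0$ and $c_1,\ldots,c_N\in\GL_{d+M}(k)$ such that
\[
c_1(h\oplus I_M)\,c_2(h\oplus I_M)\cdots c_N(h\oplus I_M)=I\qquad\text{for every }h\in H.
\]
\item For some stabilization $\rho:H\to\GL_n(k)$, a coset of $\rho(H)$ lies in one conjugacy class of $\GL_n(k)$.
\item For some stabilization $\rho$, the characteristic polynomial is constant on a coset of $\rho(H)$.
\end{enumerate}
\end{theorem}

Since $\delta(G)$ is the rank of $G$, one might expect $\delta(xG)$ to grow with the rank when $G$ is simple. The next two corollaries show that this is true up to a logarithmic error in characteristic zero, and false if no dependence on $d$ is allowed.

\begin{corollary}[A bound in terms of the rank]\label{cor:rank}
Let $\operatorname{char}(k)=0$, let $H\leq\GL_d(k)$, and suppose that $G$ has a simple quotient of rank $r$. Then
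\[
\delta(xH)>\frac r2-\log_2d\qquad\text{for every }x\in\GL_d(k).
\]
\end{corollary}

The coefficient $1/2$ is best possible, by Example~\ref{ex:dual}.

\begin{corollary}[Cosets over a curve]\label{cor:curve}
Let $k$ be algebraically closed. Every $H\leq\GL_d(k)$ has a faithful representation $\rho:H\to\GL_n(k)$, restricted from a rational representation of $\GL_d$, such that $\delta(x\rho(H))\leq1$ for some $x\in\GL_n(k)$.
\end{corollary}

Theorem~\ref{thm:main} also makes \cite[Theorem~5.1]{AG} quantitative.

\begin{corollary}[Primitive spectra]\label{cor:primitive}
Let $P_n$ be the set of primitive elements of the free group $F_n$. For every representation $\rho:F_n\to\GL_d(k)$ and every proper free factor $A<F_n$, one has $\delta(\rho(P_n))\geq e(\rho(A))$.
\end{corollary}

\begin{proof}
As in \cite{AG}, a basis element $c$ of a complementary free factor satisfies $cA\subseteq P_n$. Use Theorem~\ref{thm:main}(1) with $x=\rho(c)$.
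\end{proof}

The lower bound starts from the interpolation $(1-t)I+tA$ of Avni and Gelander, which kills the positive-degree cohomology of $\GL_d$ on a fiber of $\chi$. We perform it in families. A cup-length argument of Lusternik--Schnirelmann type, combined with Artin vanishing, then uses all the primitive classes of $\GL_d$ at once.

Most of the work goes into optimality. A positive word with constants, $c_1hc_2h\cdots c_Nh$, gives rise to a coset through a block version of \cite[Example~A.2]{AG}. We show that such words are very flexible. If $y$ is a matrix-valued function of $h\in\SL_d$ whose class in $K_1$ is a positive multiple of the class of $h$, then a stabilized tensor power of $y$ is a positive word (Theorem~\ref{thm:realization}). We first find one positive word that can perform an elementary operation on two extra coordinates without any other effect. Per coordinate, its $n$th tensor power can perform on the order of $n$ such operations, while only $O(\sqrt n)$ are needed to convert it into the desired tensor power.

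This argument is elementary and suffices for Theorem~\ref{thm:converse}. It borrows the register viewpoint of Ben-Or and Cleve \cite{BC}, and the idea of computing with registers of unknown content from \cite{BCKLS}. For Theorem~\ref{thm:main}(2) we take $y$ to be a sum of powers of Suslin matrices, one for each element of $D(H)$. The maps to quadrics that this requires come from the motivic version of Serre's theorem on odd spheres, due to Asok, Fasel and Hopkins \cite{AFH}. For earlier work on identities with constants see Tomanov \cite{Tomanov}. Alekseev and Schneider \cite{AS} give lower bounds for the dimension of the image of a word with constants in the group itself, which is a different quantity from $\delta$.

\begin{remark}[Scope of the optimality statement]
Stabilization cannot be omitted; see Example~\ref{ex:borel}. We do not determine the minimum of $\delta(xH)$ in the original dimension for every $H$, and we give no bounds on $N,M,L$. We also leave open whether $L=0$ is possible when $\det(H)$ is infinite.
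\end{remark}

Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:words} treats positive words and proves Theorem~\ref{thm:converse}. Section~\ref{sec:optimal} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:applications} deduces Corollaries~\ref{cor:rank} and~\ref{cor:curve}. Examples are collected in Appendix~\ref{sec:examples}.

\section{The cohomological obstruction}\label{sec:lower}

Neither $\delta$ nor $e$ changes when $k$ is replaced by $\overline k$, so in this section $k$ is algebraically closed. Cohomology is \'etale cohomology with coefficients in $\Q_\ell$, where $\ell\neq\operatorname{char}(k)$. Tate twists are ignored.

\begin{lemma}[The first two indices]\label{lem:degrees}
One has $D(H)\subseteq\{1,\ldots,d\}$, and $D(\rho(H))=D(H)$ for every stabilization $\rho$. Moreover, $1\in D(H)$ if and only if $\det(H)$ is infinite, and $2\in D(H)$ if and only if $G$ is not solvable. Finally, $e(H)=0$ if and only if $H$ is virtually solvable and $\det(H)$ is finite.
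\end{lemma}

\begin{proof}
Newton's identities make $p_i$ decomposable for $i>d$. The representation \eqref{eq:stabilization} is a closed embedding of $\overline H$ and replaces $p_i$ by $Np_i+Lp_1^i$. This gives the first two assertions. The form $p_1$ is the determinant character of $T$, which is trivial exactly when $\det(G)=1$.

If $G$ is solvable, then $\cW=1$ and all invariants of degree at least two are decomposable. Otherwise the reductive quotient of $G$ has a coroot $\alpha^\vee$. Invariant linear forms vanish on $\alpha^\vee$, and hence so do decomposable quadratic invariants. But $p_2(\alpha^\vee)>0$, because the weights generate $X^*(T)$. The last assertion follows, since $H$ is virtually solvable if and only if $G$ is solvable.
\end{proof}

Let $X$ be a variety and $y:X\to\GL_d$ a morphism. Let $B$ be the closure of $\chi(y(X))$ in the variety of monic polynomials with nonzero constant term, and put $f=\chi\circ y:X\to B$. The variety $B$ is affine of dimension $\delta(y(X))$. The following is a relative form of \cite[Lemma~3.2]{AG}.

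\begin{lemma}[Local vanishing over the base]\label{lem:local}
If $u\in H^q(\GL_d)$ and $q>0$, then $y^*u$ has zero image in $H^0(B,R^qf_*\Q_\ell)$.
\end{lemma}

\begin{proof}
There is a polynomial $\Delta$ with $\det((1-t)I+tA)=\Delta(t,\chi_A)$. Put
\[
S=\{(t,P)\in\A^1\times B:\Delta(t,P)\neq0\}.
\]
The projection $p:S\to B$ is smooth with connected fibers, and $t=0$ and $t=1$ define sections $s_0,s_1$. Consider the morphism
\[
F:S\times_BX\longrightarrow\GL_d,\qquad F(t,\xi)=(1-t)I+ty(\xi).
\]
By smooth base change \cite[Exp.~XVI]{SGA4}, the class $F^*u$ defines a section $\sigma$ of $p^*R^qf_*\Q_\ell$ over $S$. This sheaf is constant on each fiber of $p$. The fibers being connected, $s_0^*\sigma$ and $s_1^*\sigma$ agree in every stalk. By transitivity of base change maps, $s_j^*\sigma$ is the section defined by the restriction of $F^*u$ to $t=j$. That restriction is $0$ for $j=0$ and $y^*u$ for $j=1$.
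\end{proof}

\begin{proposition}[Cup length]\label{prop:cup}
Let $u_1,\ldots,u_e\in H^*(\GL_d)$ be homogeneous of positive degree. If $y^*(u_1\cdots u_e)\neq0$, then $\delta(y(X))\geq e$.
\end{proposition}

\begin{proof}
Put $\mathcal A=Rf_*\Q_\ell$ and $q_j=\deg u_j$. View $y^*u_j$ as a morphism $\Q_\ell\to\mathcal A[q_j]$ in the constructible derived category of $B$. By Lemma~\ref{lem:local}, it factors through $\tau_{\leq-1}(\mathcal A[q_j])$. The cup product therefore comes from a class in $H^0(B,\mathcal C)$, where
\[
\mathcal C=\bigotimes_{j=1}^e\tau_{\leq-1}(\mathcal A[q_j]).
\]
The cohomology sheaves of $\mathcal C$ lie in degrees at most $-e$. By Artin's theorem \cite[Exp.~XIV]{SGA4}, constructible sheaves on the affine variety $B$ have no cohomology above degree $\dim B$. Hence $H^0(B,\mathcal C)=0$ if $\dim B<e$.
\end{proof}

We use Borel's theorem \cite{Borel} in its $\ell$-adic form \cite[\S8]{Deligne}. For a connected linear algebraic group $G$, restriction to $BT$ identifies $H^*(BG)$ with $\cI\otimes\Q_\ell$, with degrees doubled. The suspension maps $H^{2i}(BG)\to H^{2i-1}(G)$, which are natural in $G$, kill decomposables and induce an isomorphism
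\begin{equation}\label{eq:borel}
{\textstyle\bigwedge}\bigl((\cI_+/\cI_+^2)\otimes\Q_\ell\bigr)\simeq H^*(G).
\end{equation}
The general case follows from the reductive one, because dividing by the unipotent radical changes neither $H^*(G)$, $H^*(BG)$ nor $(T,\cW)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\eta_i\in H^{2i-1}(\GL_d)$ be the suspension of the $i$th power sum. Its restriction to $G$ is the suspension of $p_i$. The classes of the $p_i$ with $i\in D(H)$ are nonzero and have distinct degrees, so they are linearly independent in $\cI_+/\cI_+^2$. By \eqref{eq:borel}, the product $\prod_{i\in D(H)}\eta_i$ has nonzero restriction to $G$.

Since $\GL_d$ is connected, translation by $x$ is the identity on its cohomology \cite[Lemma~3.1]{AG}. Proposition~\ref{prop:cup}, applied to $y(g)=xg$ on $X=G$, gives
\[
\delta(xH)=\delta(x\overline H)\geq\delta(xG)\geq e(H).\qedhere
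\]
\end{proof}

\section{Positive words with constants}\label{sec:words}

In this section $k$ is an arbitrary field, $R$ is a commutative $k$-algebra, and $g\in\SL_d(R)$, with $d\geq2$, is a matrix whose entries generate $R$. We work in the stable group $\GL(R)$, where $A$ is identified with $A\oplus I$. The elementary matrices $e_{ij}(r)$ generate the subgroup $E(R)=\bigcup_mE_m(R)$. We write $[A]$ for the class of $A$ in the abelian group $K_1(R)=\GL(R)/E(R)$, and use additive notation there.

Elements of $\GL(k)$ are called \emph{constants}. A matrix is \emph{positive} if it can be written in $\GL(R)$ as
\[
c_0\,g\,c_1\,g\cdots g\,c_N\qquad\text{with }N\geq1\text{ and all }c_j\text{ constant}.
\]
Positivity is preserved by products and by multiplication by constants. In particular it makes sense for automorphisms of $U_R=U\otimes_kR$, where $U$ is a finite-dimensional $k$-space. If $A$ is positive, so are $I\oplus A$, $A\otimes I$ and $I\otimes A$. Hence direct sums and tensor products of positive matrices are positive. Linear maps over $k$ are extended $R$-linearly without comment.

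\begin{theorem}[Realization by positive words]\label{thm:realization}
Let $y$ be an invertible matrix over $R$ with $[y]=a[g]$ for some integer $a\geq1$. Then there are $b,n\geq1$ and $c\geq0$ such that
\[
\Bigl(\bigl(y^{\oplus b}\oplus I_c\bigr)^{\otimes n}\Bigr)^{\oplus4}
\]
is positive.
\end{theorem}

\subsection{One elementary operation for free}

We need positive matrices that imitate the maps $s\mapsto sg^{-1}$ and $s\mapsto gs$ on $M_d(R)$. For $d=2$ these maps are themselves positive, and in the next lemma one can take $U=M_2(k)$ and $\omega=I$.

\begin{lemma}[A positive model of conjugation]\label{lem:model}
There are a finite-dimensional $k$-space $U$, a vector $\omega\in U$, a $k$-linear map $\pi:U\to M_d(k)$, and positive automorphisms $A,B$ of $U_R$ such that
\[
\pi(As)=\pi(s)g^{-1},\qquad\pi(Bs)=g\pi(s),\qquad\pi(\omega)=I,\qquad BA\omega=\omega
\]
for all $s\in U_R$. Moreover, $[BA]$ is a positive integer multiple of $[g]$.
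\end{lemma}

\begin{proof}
Let $V=k^d$ and $U_1=V^{\otimes d}$. Define a surjection $\pi_1:U_1\to M_d(k)$ by
\[
\pi_1(v_1\otimes\cdots\otimes v_d)(v)=\det(v,v_2,\ldots,v_d)\,v_1.
\]
Put $A_1=I\otimes g^{\otimes(d-1)}$ and $B_1=g\otimes I^{\otimes(d-1)}$. As $\det g=1$, we have $\pi_1(A_1s)=\pi_1(s)g^{-1}$ and $\pi_1(B_1s)=g\pi_1(s)$. Choose $\omega_1\in U_1$ with $\pi_1(\omega_1)=I$. Then
\[
\kappa=\omega_1-B_1A_1\omega_1=\det(g)\,\omega_1-g^{\otimes d}\omega_1
\]
lies in $(\ker\pi_1)_R$, and its coordinates are $k$-linear combinations of monomials of degree $d$ in the entries of $g$. We correct this error using a second space.

The tensor $\varepsilon=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(d)}$ is fixed by $g^{\otimes d}$. Up to sign, every entry of $g$ is a coordinate of $B_1\varepsilon$. Put $U_2=U_1^{\otimes d}$ and $\omega_2=\varepsilon^{\otimes d}$. Up to sign, every monomial of degree $d$ is then a coordinate of $B_1^{\otimes d}\omega_2$. Thus there is a $k$-linear map $\phi:U_2\to\ker\pi_1$ with $\phi(B_1^{\otimes d}\omega_2)=\kappa$. On $U=U_1\oplus U_2$ define
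\[
C(s_1,s_2)=\bigl(s_1+\phi(B_1^{\otimes d}s_2),\ g^{\otimes d^2}s_2\bigr).
\]
This map is positive: it consists of $I\oplus B_1^{\otimes d}$, followed by a constant shear, followed by $I\oplus A_1^{\otimes d}$. Set
\[
A=A_1\oplus I,\qquad B=C(B_1\oplus I),\qquad\pi(s_1,s_2)=\pi_1(s_1),\qquad\omega=(\omega_1,\omega_2).
\]
Since $\pi C=\pi$, the first three identities hold, and $BA\omega=(B_1A_1\omega_1+\kappa,\omega_2)=\omega$. Finally, $BA$ is block triangular with diagonal blocks $g^{\otimes d}$ and $g^{\otimes d^2}$, and $[g^{\otimes j}]=jd^{j-1}[g]$.
\end{proof}

Let $\cL\subseteq R$ be the $k$-span of the entries of $g^{-1}$. It generates $R$, because $g$ is the adjugate of $g^{-1}$. Put
\[
P=BA,\qquad W_0=P^{\oplus2d^2}.
\]

\begin{proposition}[Absorbing an elementary matrix]\label{prop:absorb}
The matrix $W_0\oplus e_{12}(r)$ is positive for every $r\in\cL$.
\end{proposition}

\begin{proof}
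We act on $2d^2$ registers $s_\alpha,s'_\alpha\in U_R$, indexed by the matrix positions $\alpha\in\{1,\ldots,d\}^2$, and on two registers $u,v\in R$. We must apply $P$ to each $s_\alpha$ and $s'_\alpha$, and add $rv$ to $u$.

Let $s$ be one of the $U_R$-registers and $\alpha$ a position. Let $\ell$ be a linear form, with coefficients in $k$, in the registers other than $s$ and $u$. Perform in order
\[
s\leftarrow s+\ell\omega,\qquad s\leftarrow As,\qquad u\leftarrow u+\pi(s)_\alpha,\qquad s\leftarrow Bs,\qquad s\leftarrow s-\ell\omega.
\]
Three of these steps are constant and two are positive. By Lemma~\ref{lem:model}, their composite is the positive move
\begin{equation}\label{eq:move}
s\longmapsto Ps,\qquad u\longmapsto u+\bigl(\pi(s)g^{-1}\bigr)_\alpha+(g^{-1})_\alpha\,\ell,
\end{equation}
which fixes all other registers.

Every linear form with coefficients in $\cL$ can be written as $\sum_\alpha(g^{-1})_\alpha\ell_\alpha$ with $\ell_\alpha$ defined over $k$. We may therefore choose forms $\ell_\alpha$ in $v$ and the primed registers, and forms $\ell'_\alpha$ in the unprimed $U_R$-registers, all defined over $k$, such that
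\begin{align}
\sum_\alpha(g^{-1})_\alpha\ell_\alpha&=rv-\sum_\alpha\bigl(\pi(s'_\alpha)g^{-1}\bigr)_\alpha,\label{eq:first}\\
\sum_\alpha(g^{-1})_\alpha\ell'_\alpha&=-\sum_\alpha\bigl(g^{-1}\pi(s_\alpha)\bigr)_\alpha.\label{eq:second}
\end{align}
In a first round, apply \eqref{eq:move} to $(s_\alpha,\alpha,\ell_\alpha)$ for every $\alpha$. In terms of the initial contents, \eqref{eq:first} shows that $u$ increases by
\[
rv+\sum_\alpha\bigl(\pi(s_\alpha)g^{-1}\bigr)_\alpha-\sum_\alpha\bigl(\pi(s'_\alpha)g^{-1}\bigr)_\alpha.
\]
In a second round, apply \eqref{eq:move} to $(s'_\alpha,\alpha,\ell'_\alpha)$ for every $\alpha$. The unprimed registers now contain $Ps_\alpha$, and $g^{-1}\pi(Ps_\alpha)=\pi(s_\alpha)g^{-1}$. By \eqref{eq:second}, this round increases $u$ by
\[
\sum_\alpha\bigl(\pi(s'_\alpha)g^{-1}\bigr)_\alpha-\sum_\alpha\bigl(\pi(s_\alpha)g^{-1}\bigr)_\alpha.
\]
The total increment is $rv$, and each $U_R$-register has been multiplied by $P$ once.
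\end{proof}

\subsection{The cost of a tensor power}

The \emph{cost} $\|E\|$ of $E\in\GL(R)$ is the least $q\geq0$ for which
\[
E=c_0\,e_{12}(r_1)\,c_1\cdots e_{12}(r_q)\,c_q
\]
in $\GL(R)$, with constants $c_j$ and elements $r_j\in\cL$. It is infinite if there is no such expression. Cost is subadditive under products, and is unchanged by inversion and by multiplication by constants. Since $\cL$ generates $R$, the relations
\[
e_{12}(r+r')=e_{12}(r)e_{12}(r'),\qquad e_{13}(rr')=[e_{12}(r),e_{23}(r')]
\]
show that all of $E(R)$ has finite cost.

For $E\in E_m(R)$, treating one tensor factor at a time gives $\|E^{\otimes n}\|=O(nm^n)$. We need to gain an unbounded factor over this estimate.

\begin{lemma}[A square-root saving]\label{lem:cost}
For every $E\in E_m(R)$ there is a constant $C_E$ such that
\[
\bigl\|E^{\otimes n}\oplus E^{\otimes n}\bigr\|\leq C_E\sqrt n\,m^n\qquad\text{for all }n\geq1.
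\]
\end{lemma}

\begin{proof}
The map $E\mapsto E^{\otimes n}\oplus E^{\otimes n}$ is a homomorphism and preserves constants, so we may assume $E=e_{12}(r)$ with $r\in R$. Put $F=(k^m)^{\otimes n}$ and $M(t)=e_{12}(t)^{\otimes n}$, where $t$ is an indeterminate. For $\mathbf j\in\{1,\ldots,m\}^n$, let $w(\mathbf j)$ be the number of entries equal to $1$. Then
\[
M(t)e_{\mathbf j}=\sum_{w(\mathbf i)\geq w(\mathbf j)}c_{\mathbf{ij}}\,t^{w(\mathbf i)-w(\mathbf j)}e_{\mathbf i},\qquad c_{\mathbf{ij}}\in\{0,1\}.
\]

We linearize $M(t)$ by the usual state-space construction. Let $J$ be the backward shift $v(t)\mapsto(v(t)-v(0))/t$ on $F[t]$. Let $\cS$ be the $k$-span of the vectors $J^aM(t)e_{\mathbf j}$ with $a\geq0$. Then $J$ restricts to a nilpotent endomorphism of $\cS$. Define $\iota:F\to\cS$ by $\iota(v)=M(t)v$, and let $\ev:\cS\to F$ be evaluation at $0$. The coefficient of $t^a$ in $M(t)$ is $\ev J^a\iota$. Regarding $J$, $\iota$ and $\ev$ as matrices over $k$, we obtain
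\begin{equation}\label{eq:linearization}
M(r)=\ev\,\Theta\,\iota,\qquad\Theta=(I-rJ)^{-1}\in\GL(\cS_R).
\end{equation}

To estimate $\dim\cS$, group the spanning vectors according to $h=w(\mathbf j)+a$. We have
\[
J^aM(t)e_{\mathbf j}=\sum_{w(\mathbf i)\geq h}c_{\mathbf{ij}}\,t^{w(\mathbf i)-h}e_{\mathbf i}.
\]
For fixed $h$ there are $\#\{w\leq h\}$ such vectors, and they lie in a space of dimension $\#\{w\geq h\}$. Use the first bound for $h\leq n/m$ and the second for $h>n/m$. Under the uniform distribution, $w$ has mean $n/m$ and variance at most $n/4$. By Cauchy--Schwarz,
\begin{equation}\label{eq:states}
\dim\cS\leq\sum_{\mathbf j}\bigl(|w(\mathbf j)-n/m|+1\bigr)\leq2\sqrt n\,m^n.
\end{equation}

In a Jordan basis for $J$, the matrix $I-rJ$ is a product of fewer than $\dim\cS$ matrices $e_{i,i+1}(-r)$. Hence $\|\Theta\|\leq\|e_{12}(r)\|\dim\cS$. For block elementary matrices on $F\oplus\cS\oplus F$, equation \eqref{eq:linearization} gives
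\[
e_{13}(M(r))=[e_{12}(\ev),e_{23}(\Theta\iota)],\qquad
e_{23}(\Theta\iota)=(I\oplus\Theta\oplus I)\,e_{23}(\iota)\,(I\oplus\Theta\oplus I)^{-1}.
\]
So a block elementary matrix with block $M=M(r)$ costs at most $4\|\Theta\|$. The matrix $M^{-1}=M(-r)$ is conjugate to $M$ by the constant $\diag(-1,1,\ldots,1)^{\otimes n}$. Whitehead's identity
\[
\begin{pmatrix}I&M\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-M^{-1}&I\end{pmatrix}
\begin{pmatrix}I&M\\0&I\end{pmatrix}
=\begin{pmatrix}0&M\\-M^{-1}&0\end{pmatrix}
\]
now gives $\|M\oplus M\|=\|M\oplus M^{-1}\|\leq12\|\Theta\|$. Together with \eqref{eq:states}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Write $[W_0]=b[g]$ with $b\geq1$, so that $[y^{\oplus b}]=[W_0^{\oplus a}]$. For $m$ large, the $m\times m$ matrices $y_1=y^{\oplus b}\oplus I$ and $W=W_0^{\oplus a}\oplus I$ satisfy
\[
y_1=WE=E'W\qquad\text{with }E,E'\in E_m(R).
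\]
Fix these matrices, and write $\Phi(Z)=Z^{\otimes n}\oplus Z^{\otimes n}$.

The matrix $\Phi(W)$ is a product $W_1\cdots W_q$ of $q=2nm^{n-1}$ permutation conjugates of $W\oplus I$. Suppose that $\|Z\|\leq q$. Allowing $r_j=0$, we can write $Z\oplus I=Z_1\cdots Z_q$, where $Z_j=c_je_{12}(r_j)c'_j$ with $r_j\in\cL$ and $c_j,c'_j$ constant. Each $W_j\oplus Z_j$ is positive by Proposition~\ref{prop:absorb}. Hence $\Phi(W)\oplus Z$ is positive.

By Lemma~\ref{lem:cost}, both $\Phi(E)$ and $\Phi(E')$ have cost at most $q$ when $n$ is large. For such $n$, the matrix
\[
\Phi(y_1)\oplus\Phi(y_1)=\bigl(\Phi(W)\oplus\Phi(E')\bigr)\bigl(\Phi(E)\oplus\Phi(W)\bigr)
\]
is a product of two positive matrices.
\end{proof}

\subsection{From words to cosets and the proof of the converse}

\begin{lemma}[Block cyclic cosets]\label{lem:cyclic}
Let $\rho_1,\ldots,\rho_N:H\to\GL_n(k)$ be representations and let $c_1,\ldots,c_N\in\GL_n(k)$. Put $\rho=\rho_1\oplus\cdots\oplus\rho_N$ and $w(h)=c_1\rho_1(h)\cdots c_N\rho_N(h)$. There is $x\in\GL_{nN}(k)$ such that
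\[
\chi_{x\rho(h)}(z)=\chi_{w(h)}(z^N)\qquad(h\in H).
\]
If $w$ is constant, then $x\rho(H)$ lies in one conjugacy class of $\GL_{nN}(k)$.
\end{lemma}

\begin{proof}
Let $Z(A_1,\ldots,A_N)$ be the matrix that maps the $j$th block to the $(j-1)$st by $A_j$, with indices modulo $N$. For invertible $A_j$, a block diagonal change of basis turns it into $Z(A_1\cdots A_N,I,\ldots,I)$, whose characteristic polynomial is $\chi_{A_1\cdots A_N}(z^N)$. Take $x=Z(c_1,\ldots,c_N)$. Then $x\rho(h)=Z(c_1\rho_1(h),\ldots,c_N\rho_N(h))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Lemma~\ref{lem:cyclic} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:degrees} give (4)$\Rightarrow$(1).

Assume (1). A direct sum of copies of $h$ is a product of permutation conjugates of $h\oplus I$. Passing to such a sum, we may assume that $H\leq\SL_d(k)$ and $d\geq2$. Let $R$ be the $k$-algebra of functions on $H$ generated by the matrix entries, and let $g\in\SL_d(R)$ be the tautological matrix. Functions that are linearly independent over $k$ remain so over $\overline k$, so $R\otimes_k\overline k=\overline k[\overline H]$.

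On a component $\gamma G$ of $\overline H$ we have $g=\gamma g_0$, where $\gamma\in\SL_d(\overline k)=E_d(\overline k)$. By Lie--Kolchin, $g_0$ is a constant conjugate of a triangular matrix of determinant $1$. Hence $[g]=0$ in $K_1(R\otimes_k\overline k)$. The same then holds over a finite extension of $k$, of degree $a$ say, and restriction of scalars gives $a[g]=0$ in $K_1(R)$.

Theorem~\ref{thm:realization} with $y=I$ shows that the identity matrix is positive. Conjugating to move the last constant to the front, and evaluating at $h\in H$, we obtain (2).
\end{proof}

\section{Optimality for every group}\label{sec:optimal}

In this section $k$ is algebraically closed. In view of Theorem~\ref{thm:realization}, we look for a matrix over $k[G]$ that represents a multiple of the tautological class and whose eigenvalues depend on only $e(H)$ functions.

For a smooth affine variety $X$, let $K_1(X)^{(i)}$ be the subspace of $K_1(X)_\Q$ on which each Adams operation $\psi^n$ acts by $n^i$. For $i\geq2$ it lies in $SK_1(X)_\Q$, since $\det\psi^n=\det^n$. There is an isomorphism with motivic cohomology, natural in $X$,
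\begin{equation}\label{eq:motivic}
K_1(X)^{(i)}\simeq H^{2i-1}(X,\Q(i));
\end{equation}
see \cite{Levine} and \cite[\S\S IV.5, VI.4]{Weibel}.

\subsection{Odd quadrics and Suslin matrices}

For $i\geq2$ let $Q=Q_{2i-1}$ be the affine quadric $a_1b_1+\cdots+a_ib_i=1$, with base point $a=b=(1,0,\ldots,0)$. The Suslin matrices \cite{Suslin77} are defined by $S_1(a,b)=a_1$ and
\[
S_i(a,b)=\begin{pmatrix}a_1I&S_{i-1}(a',b')\\-S_{i-1}(b',a')^{\mathsf T}&b_1I\end{pmatrix},
\qquad a=(a_1,a'),\quad b=(b_1,b').
\]
On $Q$ they satisfy $S_i(a,b)^{-1}=S_i(b,a)^{\mathsf T}$, and consequently
\begin{equation}\label{eq:quadratic}
S_i+S_i^{-1}=(a_1+b_1)I.
\end{equation}

The projection $Q\to\A^i\setminus0$ is an $\A^1$-weak equivalence, and $H^{2i-1}(Q,\Q(i))$ is one-dimensional, spanned by the fundamental class $u$. The space $Q$ is $\A^1$-connected and its homotopy sheaves are abelian: $Q_3\simeq\SL_2$, and $Q$ is $\A^1$-simply connected for $i\geq3$ \cite{Morel}. We use the following published results.
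\begin{enumerate}
\item[(a)] The group $SK_1(Q)$ is generated by $[S_i]$ \cite[Theorem~2.3]{Suslin82}.
\item[(b)] The row $(a_1,a_2,a_3^2,\ldots,a_i^{i-1})$ is the first row of a matrix in $\SL_i(k[Q])$ \cite[Theorem~2]{Suslin77}.
\item[(c)] Over a field that is not formally real, the fundamental class $Q\to K(\Z(i),2i-1)$ is a rational $\A^1$-weak equivalence. Thus, with $\mathcal K=K(\Q(i),2i-1)$, the class $u$ induces isomorphisms $\pi_j^{\A^1}(Q)\otimes\Q\simeq\pi_j^{\A^1}(\mathcal K)$ for all $j\geq1$ \cite[Theorem~5.3.3 and \S4.3]{AFH}.
\item[(d)] For smooth affine $X$, every class in $[X,Q]_{\A^1}$ is represented by a morphism of varieties \cite[Theorem~4.2.1]{AHW}.
\end{enumerate}

\begin{lemma}[Classes of pure weight]\label{lem:pure}
Let $X$ be a smooth affine variety and let $i\geq2$. Every element of $K_1(X)^{(i)}$ is a rational multiple of $[S_i\circ\phi]$ for some morphism $\phi:X\to Q_{2i-1}$.
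\end{lemma}

\begin{proof}
By (a), the isomorphism \eqref{eq:motivic} identifies $u$ with a rational multiple of $[S_i]$. So it suffices to show that every class in $H^{2i-1}(X,\Q(i))=[X,\mathcal K]_{\A^1}$ is a rational multiple of some $\phi^*u$. We do this by writing $\mathcal K$ as a telescope of copies of $Q$.

Let $s:Q\to\SL_i$ be given by (b). Multiplying on the left by the inverse of its value at the base point, we make $s$ pointed without changing its first row. Let $\operatorname{pr}:\SL_i\to Q$ send $A$ to the first row of $A$ and the first column of $A^{-1}$. For $N\geq1$ define a pointed map $f_N:Q\to Q$ by $f_N(\xi)=\operatorname{pr}(s(\xi)^N)$, and write $f_N^*u=c_Nu$.

The map $f_1$ covers a finite surjective self-map of $\A^i\setminus0$, so $c_1\neq0$ by transfer. The $N$th power map of a group induces multiplication by $N$ on its homotopy sheaves. Thus $f_{N*}=Nf_{1*}$ on $\pi_j^{\A^1}(Q)$ for $j\geq1$. By (c), $f_N$ acts on $\pi_j^{\A^1}(Q)\otimes\Q$ by $c_N$. These sheaves are not all zero, because $\mathcal K$ is $\A^1$-connected and $u\neq0$. Hence $c_N=Nc_1\neq0$.

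Let $\mathcal T$ be the homotopy colimit of
\[
Q\xrightarrow{f_1}Q\xrightarrow{f_2}Q\xrightarrow{f_3}\cdots.
\]
The classes $u/(c_1\cdots c_{N-1})$ on the successive copies of $Q$ are compatible and give a map $\mathcal T\to\mathcal K$. Nisnevich excision and $\A^1$-invariance are preserved by filtered homotopy colimits. Therefore both $\pi_j^{\A^1}$ and $[X,-]_{\A^1}$ commute with this colimit.

The formula $f_{N*}=Nf_{1*}$ shows that $\pi_j^{\A^1}(\mathcal T)$ is uniquely divisible. It is thus the colimit of the sheaves $\pi_j^{\A^1}(Q)\otimes\Q$ along the isomorphisms $c_N$. By (c), the map $\mathcal T\to\mathcal K$ of $\A^1$-connected spaces is a weak equivalence. Every class in $[X,\mathcal K]_{\A^1}$ consequently factors through one of the copies of $Q$, and (d) supplies $\phi$.
\end{proof}

\subsection{The tautological class and the proof of the theorem}

\begin{lemma}[Weights of the tautological class]\label{lem:weights}
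Let $G\leq\GL_d$ be a connected algebraic group, with tautological matrix $g\in\GL_d(k[G])$. In $K_1(G)_\Q$ one has
\[
[g]\in\bigoplus_{i\in D(G)}K_1(G)^{(i)}.
\]
\end{lemma}

\begin{proof}
Simple $G$-modules factor through the reductive quotient. Hence the rationalized Grothendieck ring of $G$-modules is $\mathcal R=\Q[X^*(T)]^{\cW}$. Let $\cJ$ be its augmentation ideal. A representation $\sigma$ is an invertible matrix over $k[G]$, and its class $\beta(\sigma)\in K_1(G)$ is additive on exact sequences. We obtain a linear map $\beta:\mathcal R\to K_1(G)_\Q$ with
\[
\beta(\sigma\otimes\sigma')=\dim(\sigma')\beta(\sigma)+\dim(\sigma)\beta(\sigma').
\]
It therefore vanishes on $\Q\oplus\cJ^2$. It also commutes with the Adams operations, by their construction from exterior powers of representations \cite[\S IV.5]{Weibel}.

The substitution $e^\lambda\mapsto\sum_i\lambda^i/i!$ identifies the completion of $\Q[X^*(T)]$ at its augmentation ideal with the completed symmetric algebra, compatibly with $\cW$. Completion at a fixed point commutes with taking invariants of a finite group. Hence
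\[
\cJ/\cJ^2\simeq\cI_+/\cI_+^2.
\]
Since $\psi^ne^\lambda=e^{n\lambda}$, the operation $\psi^n$ acts by $n^i$ on the part of degree $i$. So $\beta$ maps that part into $K_1(G)^{(i)}$. Finally, $[g]$ is the image of $\sum_j(e^{\lambda_j}-1)$, whose class in $\cI_+/\cI_+^2$ is $\sum_{i\in D(G)}p_i/i!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By part~(1) and Lemma~\ref{lem:degrees}, it is enough to achieve $\delta(x\rho(H))\leq e(H)$.

Suppose first that $\det(H)$ is finite. After replacing $h$ by a direct sum of copies, we have $H\leq\SL_d(k)$ with $d\geq2$. As $1\notin D(H)$, Lemmas~\ref{lem:pure} and~\ref{lem:weights} provide morphisms $\phi_i:G\to Q_{2i-1}$ for $i\in D(H)$ such that $[g]$ is a rational combination of the $[S_i\circ\phi_i]$. Clearing denominators and torsion gives integers $a\geq1$ and $n_i$ with
\[
a[g]=\sum_{i\in D(H)}n_i[S_i\circ\phi_i]\qquad\text{in }K_1(k[G]).
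\]
Put $y=\bigoplus_{i\in D(H)}(S_i\circ\phi_i)^{n_i}$, with $y=I$ if $D(H)$ is empty. By \eqref{eq:quadratic}, the eigenvalues of $y$ are algebraic over the field generated by the $e(H)$ functions $(a_1+b_1)\circ\phi_i$. Therefore $\delta(y(G))\leq e(H)$.

Choose a representative $\gamma$ of each component of $\overline H$, and extend $y$ by $y(\gamma g_0)=y(g_0)$ for $g_0\in G$. This does not change the image of $y$. Since each $\gamma$ is a product of elementary matrices, the relation $[y]=a[g]$ holds for the tautological matrix over $R=k[\overline H]$.

Now apply Theorem~\ref{thm:realization}. The characteristic polynomial of the resulting positive matrix is a polynomial function of $\chi_y$. After a constant conjugation we obtain a word
\begin{equation}\label{eq:word}
w(h)=c_1(h\oplus I)\cdots c_N(h\oplus I),\qquad N\geq1,\qquad\delta(w(H))\leq e(H).
\end{equation}
Lemma~\ref{lem:cyclic} turns it into the required coset.

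Suppose next that $\det(H)$ is infinite. Put $h'=h\oplus\det(h)^{-1}$, and let $H'\leq\SL_{d+1}(k)$ be the group of these matrices. Its power sums are $p_i+(-p_1)^i$, so $e(H')=e(H)-1$. Let $w$ be the word \eqref{eq:word} for $H'$. The characteristic polynomials of the matrices $\det(h)^Nw(h')$ then form a set of dimension at most $e(H)$. Distribute the scalar among the $N$ letters, and write
\[
\det(h)(h'\oplus I)=(h\oplus1\oplus I)\bigl(\det(h)I_d\oplus1\oplus\det(h)I\bigr).
\]
Lemma~\ref{lem:cyclic} applies to the resulting $2N$ representations, whose direct sum has the form \eqref{eq:stabilization} after a permutation of coordinates.
\end{proof}

\section{Applications to bounds in terms of the rank}\label{sec:applications}

Both corollaries reduce to computations with characters of $\SL_r$. We use coordinates $X_1,\ldots,X_r$ with $\sum_jX_j=0$ and put $s_i=\sum_jX_j^i$. Then $\cI=\Q[s_2,\ldots,s_r]$. The character of a $d$-dimensional representation is identified with the series $d+\sum_{i\geq1}p_i/i!$.

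\subsection{Representations of small dimension}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Put $m=\lfloor\log_2d\rfloor$. By Theorem~\ref{thm:main}(1), it suffices to prove
\begin{equation}\label{eq:rank}
e(H)\geq\lfloor r/2\rfloor-m+1.
\end{equation}
Since $e(H)\geq1$, we may assume $m<\lfloor r/2\rfloor$. As $d\geq r$, this forces $r\geq6$. The Dynkin diagram of the simple quotient then contains a subdiagram $A_{r-1}$, and Levi's theorem gives a corresponding homomorphism $\SL_r\to G$ with finite kernel. Decomposable invariants restrict to decomposable invariants. So it is enough to prove \eqref{eq:rank} for a nontrivial $d$-dimensional representation of $\SL_r$.

Subtracting a median entry, represent each weight by a vector $\mu\in\Z^r$ with at most $r/2$ positive and at most $r/2$ negative entries. We claim that the positive entries have sum at most $m$. Suppose not. As long as at most $m$ entries are positive, one entry is at least $2$ and another is $0$. Moving a unit from the former to the latter gives another weight, because root strings are unbroken in characteristic zero. We thus reach a weight with $q$ positive entries, where $m+1\leq q\leq r/2$. Its Weyl orbit has at least $\binom rq\geq2^q>d$ elements, which is impossible. In the same way the negative entries have sum at least $-m$.

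By inclusion--exclusion over set partitions, $\sum_{\sigma\in S_r}\exp(\sum_j\mu_jX_{\sigma(j)})$ is a polynomial in the series
\[
P_l=\sum_j\exp(lX_j)=r+\sum_{i\geq1}l^is_i/i!,
\]
where $l$ runs over the subset sums of $\mu$. The character is therefore a polynomial in the $P_l$ with $|l|\leq m$. Taking its linear part at $P_l=r$, we find rational numbers $c_l$, independent of $i$, such that
\[
p_i\equiv\Bigl(\sum_{0<|l|\leq m}c_l\,l^i\Bigr)s_i\pmod{\cI_+^2}.
\]
For even $i$ the coefficient is $\sum_{l=1}^m(c_l+c_{-l})l^i$. This exponential sum is nonzero at $i=2$ by Lemma~\ref{lem:degrees}, so by Rolle's theorem it has at most $m-1$ real zeros. There are $\lfloor r/2\rfloor$ even integers in $[2,r]$, and \eqref{eq:rank} follows.
\end{proof}

\subsection{Representations with a single index}

\begin{proposition}[Cancelling the higher indices]\label{prop:cancel}
In every characteristic, $\SL_r$ has a rational representation that contains the standard one as a direct summand and for which $p_i$ is decomposable for all $i\neq2$.
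\end{proposition}

\begin{proof}
Only $3\leq i\leq r$ needs attention. For a power series $F$ in $s_2,\ldots,s_r$, let $c_i(F)$ be the coefficient of the monomial $s_i$. Each $c_i$ is a derivation at the origin. For a dominant weight $\lambda$, let $\operatorname{ch}_\lambda$ and $d_\lambda$ be the character and dimension of the Weyl module. They do not depend on the characteristic. Put
\[
v_\lambda=\bigl(c_i(\operatorname{ch}_\lambda)\bigr)_{3\leq i\leq r}\in\Q^{r-2}.
\]

Identify weights with traceless real diagonal matrices, and put $X=\diag(X_1,\ldots,X_r)$. For a traceless Hermitian matrix $\nu$, define
\[
F_\nu(X)=\int_{\SU(r)}\exp\tr(v\nu v^{-1}X)\,dv,\qquad h_i(\nu)=c_i(F_\nu).
\]
Then $h_i$ is a conjugation-invariant polynomial, homogeneous of degree $i$. Let $\varrho$ be half the sum of the positive roots. Weyl's character formula and Harish-Chandra's integral formula \cite{HC} give $\operatorname{ch}_\lambda=d_\lambda F_{\lambda+\varrho}/F_\varrho$, whence
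\begin{equation}\label{eq:index}
c_i(\operatorname{ch}_\lambda)=d_\lambda\bigl(h_i(\lambda+\varrho)-h_i(\varrho)\bigr).
\end{equation}
The mean of $F_\nu$ for the standard Gaussian measure on traceless Hermitian matrices is $\exp(s_2/2)$. Thus $h_i$ has Gaussian mean zero for every $i\geq3$.

Suppose that a real linear form with coefficients $a_3,\ldots,a_r$ is nonnegative on all $v_\lambda$. By \eqref{eq:index}, $h=\sum_ia_ih_i$ is bounded below on the strictly dominant weights. If $h\neq0$, scaling shows that its leading homogeneous part is nonnegative on these weights. By homogeneity, continuity and invariance, that part is nonnegative everywhere. This is impossible for a nonzero polynomial of Gaussian mean zero. So $h=0$, and the linear form vanishes on all $v_\lambda$.

It follows that the convex cone generated by the $v_\lambda$ is a linear subspace. In particular, if $\lambda_0$ is the highest weight of the standard representation, then $-v_{\lambda_0}$ is a finite nonnegative combination of the $v_\lambda$. Since the vectors are rational, the coefficients can be taken rational. Clearing denominators gives the required direct sum of Weyl modules.
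\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Embed $\GL_d$ in $\SL_r$ with $r=d+1$, and let $\sigma$ be the representation from Proposition~\ref{prop:cancel}. Then $e(\sigma(\SL_r(k)))=1$. Apply Theorem~\ref{thm:main}(2) to this group and restrict the resulting representation to $H$.
\end{proof}

\begin{appendices}
\section{Examples and sharpness}\label{sec:examples}

Here $k=\C$. In the first two examples the lower bound is attained in the original dimension. The last two illustrate Theorems~\ref{thm:main}(2) and~\ref{thm:converse}.

\begin{example}[Classical groups]\label{ex:classical}
For $\Sp_{2r}$ and $\SO_{2r+1}$ in their standard representations, $p_2,p_4,\ldots,p_{2r}$ freely generate $\cI$. Every coset in the ambient general linear group therefore has $\delta\geq r$, with equality for the group itself.

For $\SO_{2r}$, the invariant $p_{2r}$ is congruent modulo decomposables to a multiple of the square of the Pfaffian, so $e=r-1$. Equality holds when $x$ is a reflection: the eigenvalues of an element of $x\SO_{2r}$ are $1$, $-1$ and $r-1$ reciprocal pairs.
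\end{example}

\begin{example}[Half the rank]\label{ex:dual}
Let $H=\{h\oplus h^{-\mathsf T}:h\in\SL_n\}$. Then $p_i=(1+(-1)^i)s_i$, so $e(H)=\lfloor n/2\rfloor$. If $x$ exchanges the two blocks, the characteristic polynomials on $xH$ are $\chi_{hh^{-\mathsf T}}(z^2)$. The spectrum of $hh^{-\mathsf T}$ is stable under inversion, so $\delta(xH)=\lfloor n/2\rfloor$. Here the rank is $n-1$ and $d=2n$. Hence the coefficient $1/2$ in Corollary~\ref{cor:rank} cannot be increased.
\end{example}

\begin{example}[Cancellation for $\Sp_4$]\label{ex:sp4}
Let $V_4$ and $V_5$ be the fundamental representations of $\Sp_4$. Their nonzero weights are $\pm a,\pm b$ and $\pm a\pm b$, respectively. Each has $e=2$, so every coset in every stabilization of either one has $\delta\geq2$. For $V_4^{\oplus4}\oplus V_5$, however,
\[
p_4=8(a^4+b^4)+2(a+b)^4+2(a-b)^4=12(a^2+b^2)^2.
\]
Thus $e=1$, and some stabilization of this sum has a coset with $\delta=1$. Unlike the previous two examples, this drop below the rank occurs in a group with no outer algebraic automorphism.
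\end{example}

\begin{example}[Stabilization is necessary]\label{ex:borel}
Let $H$ be the group of matrices $h=\left(\begin{smallmatrix}t&s\\0&t^{-1}\end{smallmatrix}\right)$. For $x=(x_{ij})\in\GL_2$,
\[
\tr(xh)=x_{11}t+x_{21}s+x_{22}t^{-1}.
\]
This can be constant only if the first column of $x$ vanishes. So $\delta(xH)\geq1$ for all $x\in\GL_2$, although $e(H)=0$. By Theorem~\ref{thm:converse}, the matrices $h^{\oplus N}\oplus I_M$ nevertheless have a coset inside one conjugacy class for suitable $N$ and $M$.
\end{example}
\end{appendices}

\end{document}
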